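\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{definition*}{Definition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\f}{\varphi}
\newcommand{\g}{\gamma}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Fixed points with small Engel sinks]{Profinite groups with an automorphism\\ whose fixed points have Engel sinks\\ of cardinality less than continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Profinite groups; Engel condition; hypercentre; locally nilpotent; automorphism}
\subjclass[2020]{Primary 20E18, 20E36; Secondary 20F19, 20F45}

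\begin{abstract}
Khukhro and Shumyatsky proved that a profinite group is virtually locally nilpotent if it has a coprime automorphism of prime order whose fixed points have finite right Engel sinks. We replace ``finite'' by ``of cardinality less than $2^{\aleph_0}$'', which is best possible, and extend the theorem to automorphisms of composite order under a condition on the left Engel sinks of the fixed points of their powers.

The proof rests on a theorem that involves no automorphisms: if a single element $g$ of a profinite group has a right Engel sink of cardinality less than $2^{\aleph_0}$, then there is an open subgroup $N$ such that $[g,H,\dots ,H]=1$ for every finitely generated $H\leq N$. If $g$ is right Engel, then $N$ can be the whole group, so the right Engel elements of any profinite group form a subgroup. A companion theorem is proved for left Engel sinks.
\end{abstract}
\maketitle

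\section{Introduction}\label{s-0}

A finite group $A$ of continuous automorphisms of a profinite group $G$ is called \emph{coprime} if $|A|$ is coprime to the orders of the finite quotients of $G$. In this case $C_{G/N}(A)=C_G(A)N/N$ for all closed normal $A$-invariant subgroups $N$. When $|A|=p$ is prime and $C_G(A)=1$, the theorems of Thompson \cite{tho} and Higman \cite{hig} show that $G$ is nilpotent of class at most $h(p)$, where $h$ is Higman's function.

Write $[y,{}_kx]=[y,x,\dots ,x]$ for the left-normed commutator with $k$ entries $x$. An element $g$ is \emph{right Engel} if for each $x$ we have $[g,{}_kx]=1$ for some $k$, and \emph{left Engel} if for each $x$ we have $[x,{}_kg]=1$ for some $k$. Profinite groups consisting of such elements are locally nilpotent, by the theorem of Wilson and Zelmanov \cite{wi-ze}. Acciarri, Khukhro, and Shumyatsky \cite{aks} obtained the same conclusion assuming only that the fixed points of a coprime automorphism $\f$ of prime order are right Engel. Machado and Shumyatsky \cite{ma-sh} recently allowed $\f$ to have any finite order, provided that the fixed points of its non-trivial powers are also left Engel. Engel sinks give a way of relaxing these hypotheses.

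\begin{definition*}
A subset $\mathscr S$ of a group $G$ is a \emph{right Engel sink} of $g\in G$ if, for each $x\in G$, all but finitely many terms of the sequence $[g,{}_kx]$ lie in $\mathscr S$. It is a \emph{left Engel sink} of $g$ if the same holds for the sequences $[x,{}_kg]$. We call a set \emph{small} if its cardinality is less than $2^{\aleph_0}$.
\end{definition*}

\begin{theorem}[Khukhro and Shumyatsky {\cite[Theorem~1.2]{ks}}]\label{t-ks}
A profinite group has an open locally nilpotent subgroup if it admits a coprime automorphism of prime order whose fixed points have finite right Engel sinks.
\end{theorem}

The same authors treated countable sinks when the condition is imposed on all elements of the group \cite{ks-l,ks-r}, or on the fixed points of all non-trivial elements of a non-cyclic group of automorphisms of order $q^2$ \cite{ks-q}. Our main result is the following. The Continuum Hypothesis is not assumed.

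\begin{theorem}\label{t-main}
Let $G$ be a profinite group with a coprime automorphism $\f$ of finite order $n$ such that every element of $C_G(\f)$ has a small right Engel sink.
\begin{itemize}
\item[\rm (a)] If $n$ is prime, then $G$ has an open locally nilpotent subgroup. The same is true for any $n$, provided that every element of $C_G(\psi)$ has a small left Engel sink whenever $1<\langle\psi\rangle<\langle\f\rangle$.
\item[\rm (b)] If all primes dividing the order of $G$ are congruent to $1$ modulo $n$, then $G$ has an open locally soluble subgroup.
\end{itemize}
\end{theorem}

Part (a) cannot be improved by allowing sinks of cardinality $2^{\aleph_0}$, by dropping coprimality, or, for any composite $n$, by dropping the condition on left sinks. The proof in \cite{ks} does not carry over even to countable sinks. It uses the fact that in a pronilpotent group an element with a finite right sink is right Engel, and this fails for countable sinks (Example~\ref{ex-1}). We prove instead a theorem about individual elements. For a subgroup $H$, the notation $[g,{}_cH]=1$ means that $[g,h_1,\dots ,h_c]=1$ for all $h_i\in H$.

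\begin{theorem}\label{t-r}
Let $G$ be a profinite group.
\begin{itemize}
\item[\rm (a)] If $g\in G$ has a small right Engel sink, then there is an open normal subgroup $N$ such that for every finitely generated $H\leq N$ we have $[g,{}_cH]=1$ for some $c=c(g,H)$.
\item[\rm (b)] If $g$ is a right Engel element, then one can take $N=G$.
\item[\rm (c)] If all elements of a closed subgroup $K$ have small right Engel sinks in $G$, then one $N$ serves for all $g\in K$.
\end{itemize}
\end{theorem}

By part (b), the right Engel elements of a profinite group form an abstract subgroup, which is $\bigcup_cZ_c(G)$ if $G$ is finitely generated. This is a profinite version of Baer's theorem. The closest earlier result that we know \cite{nre} places a closed \emph{normal subgroup} consisting of right Engel elements of a finitely generated compact group in some $Z_c(G)$.

Let $F(G)$ denote the largest normal pronilpotent subgroup of $G$. For left sinks we prove the following.

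\begin{theorem}\label{t-l}
Let $G$ be a profinite group.
\begin{itemize}
\item[\rm (a)] If $a\in G$ has a small left Engel sink, then $a\in F(N\langle a\rangle)$ for some open normal subgroup $N$.
\item[\rm (b)] If all elements of a closed subgroup $K$ have small left Engel sinks in $G$, then $K\cap F(G)$ is open in $K$.
\end{itemize}
\end{theorem}

For an arbitrary coprime group of automorphisms, these theorems reduce conditions on sinks to the fixed-point-free case.

\begin{corollary}\label{c-a}
Let $A$ be a finite coprime group of automorphisms of a profinite group $G$.
\begin{itemize}
\item[\rm (a)] If all elements of $C_G(A)$ have small right Engel sinks, then $G$ has an open normal $A$-invariant subgroup $N$ with the following property: for every finitely generated $A$-invariant $H\leq N$, the action of $A$ on $H/Z_c(H)$ is fixed-point-free for some $c$.
\item[\rm (b)] If all elements of $C_G(A)$ have small left Engel sinks, then $G$ has an open normal $A$-invariant subgroup $N$ such that $A$ is fixed-point-free on $N/F(N)$. If $|A|=p$ is prime, then $N/F(N)$ is nilpotent of class at most $h(p)$.
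\end{itemize}
\end{corollary}

Part (b) contains the second main result of \cite{ks}, where $|A|$ is prime and the sinks are finite. Unlike the proof given there, ours does not use the classification of finite simple groups.

We have not been able to remove the congruence condition in Theorem~\ref{t-main}(b). By Corollary~\ref{c-a}(a), it could be removed if the derived length of a finite group with a coprime fixed-point-free automorphism of order $n$ were bounded in terms of $n$. This is a long-standing open problem (see \cite{bu-mo}). Proposition~\ref{p-kr} gives such a bound for $p$-groups when $n$ divides $p-1$; we have not found this case in the literature.

After the preliminaries in \S\,\ref{s-p}, we deal with pro-$p$ groups in \S\,\ref{s-pp} and prove Theorems~\ref{t-r} and~\ref{t-l} in \S\,\ref{s-r} and \S\,\ref{s-l}. Automorphisms are considered in \S\,\ref{s-a}, and \S\,\ref{s-e} contains examples.

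\section{Preliminaries}\label{s-p}

Subgroups of profinite groups are closed and generation is topological, unless they are called abstract; see \cite{rib-zal} for background. We put $[x,y]=x^{-1}x^y$. An abelian normal section is often written additively, so that $[v,x]=v(x-1)$. If $x$ is a $p'$-element acting on an abelian pro-$p$ group, then $v(x-1)^k=0$ implies $v(x-1)=0$. The property of having a small sink passes to quotients and to subgroups containing the element.

If $H$ is normal in $P$, then $\{g\in P\mid [g,{}_cH]=1\}$ is a normal subgroup of $P$. For an open normal subgroup $N$ of $G$, let $\mathcal Z(N)$ be the set of $g\in G$ such that for every finitely generated $H\leq N$ we have $[g,{}_cH]=1$ for some $c$. This is an abstract subgroup. Indeed, given $g_1,g_2$ and $H$, we can replace $H$ by $N\cap\langle g_1,g_2,H\rangle$, which is finitely generated and normal in $\langle g_1,g_2,H\rangle$.

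We shall use Heineken's identity (see \cite[12.3.1]{rob}): for $a=g^{-1}$ and $k\geq1$,
\begin{equation}\label{e-hei}
[y,{}_{k+1}a]=[g,{}_ka^{y^{-1}}]^{ya}.
\end{equation}

\begin{theorem}\label{t-bg}
{\rm (a) (Baer \cite[12.3.7]{rob})} In a finite group, left Engel elements lie in the Fitting subgroup and right Engel elements lie in the hypercentre.

{\rm (b) (Gruenberg \cite[12.3.3]{rob})} An abstract soluble group generated by finitely many left Engel elements is nilpotent.
\end{theorem}

\begin{theorem}[Zelmanov]\label{t-z}
{\rm (a) \cite{ze17}} A Lie algebra over a field is nilpotent if it satisfies a polynomial identity and has a finite generating set all commutators in which, including the generators, are ad-nilpotent.

{\rm (b) \cite{ze88}} For every $k$ there are $c(k)$ and $p(k)$ such that a $k$-Engel Lie algebra over a field of characteristic $0$ or greater than $p(k)$ is nilpotent of class at most $c(k)$.
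\end{theorem}

The next lemma replaces the Baire Category Theorem for small sinks. Its proof is an argument of Mycielski's type \cite{myc}; the case of one map is \cite[Proposition~2.1]{dks}.

\begin{lemma}\label{l-baire}
Let $f_1,f_2,\dots$ be continuous maps from a non-empty profinite space $X$ to a Hausdorff space, and let $\mathscr S$ be a small set. Suppose that for every $x\in X$ some $f_k(x)$ lies in $\mathscr S$. Then some $f_k$ is constant on a non-empty open subset of $X$.
\end{lemma}

\begin{proof}
Suppose not. Given $k,l$ and non-empty clopen sets $U,V$, there are $u\in U$ and $v\in V$ with $f_k(u)\ne f_l(v)$. So $U,V$ can be shrunk to non-empty clopen sets with $f_k(U)\cap f_l(V)=\varnothing$. Doing this finitely many times at each level, we construct non-empty clopen sets $U_\sigma$, indexed by finite binary words, such that $U_{\sigma0},U_{\sigma1}\subseteq U_\sigma$ and $f_k(U_\sigma)\cap f_l(U_{\sigma'})=\varnothing$ whenever $\sigma\ne\sigma'$ have the same length $n\geq k,l$. For each infinite binary word $\alpha$, choose a point $x_\alpha$ in the intersection of the $U_\sigma$ over the initial segments $\sigma$ of $\alpha$, and choose $k(\alpha)$ with $f_{k(\alpha)}(x_\alpha)\in\mathscr S$. These are $2^{\aleph_0}$ distinct elements of $\mathscr S$, a contradiction.
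\end{proof}

\begin{lemma}\label{l-const}
Suppose that an element $g$ of a profinite group $G$ has a small right Engel sink, and let $X\subseteq G$ be closed and non-empty. Then there are $k\geq1$, $b\in X$, $s\in G$ and an open normal subgroup $N$ such that
$$
[g,{}_kx]=s\quad\text{and}\quad [s,xy^{-1}]=1\qquad\text{for all }x,y\in X\cap bN.
$$
If $X$ is a clopen subset of a subgroup $Y$, then we can assume that $X\cap bN=b(Y\cap N)$, so that $s$ centralizes $Y\cap N$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{l-baire} to the maps $x\mapsto([g,{}_kx],[g,{}_{k+1}x])$, and note that $[s,x]=[s,y]$ means that $xy^{-1}$ commutes with $s$. For the last statement, shrink $N$.
\end{proof}

\section{Pro-$p$ groups}\label{s-pp}

In this section $P$ is a finitely generated pro-$p$ group and $P_j=\g_j(P)$. For the normal closure $M$ of elements $g_1,\dots ,g_r$ of $P$, put $M_0=M$ and $M_{i+1}=[M_i,P]$, so that $[M_i,P_j]\leq M_{i+j}$. Commutation makes
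$$
L=\bigoplus_{j\geq1}L_j,\quad L_j=P_j/P_{j+1}P_j^p,\qquad
W=\bigoplus_{i\geq0}W_i,\quad W_i=M_i/M_{i+1}M_i^p
$$
a graded Lie algebra over $\F_p$ and a graded right $L$-module. The images $\bar g_1,\dots ,\bar g_r$ span $W_0$, and $W_{i+1}=W_iL_1$. In particular, all the $W_i$ are finite. If $W_c=0$, then $M_c=M_{c+1}$, whence $M_c=1$.

\begin{lemma}\label{l-lie}
Suppose that there are $k,m\geq1$ and $b_i\in P$ such that $[g_i,{}_kx]=1$ for all $x\in b_iP_m$ and $i=1,\dots ,r$.
\begin{itemize}
\item[\rm (a)] If every homogeneous element of $L$ acts nilpotently on $W$, then $M_c=1$ for some~$c$.
\item[\rm (b)] If $m=1$ and $p$ is large enough in terms of $k$, then $M_c=1$ for some $c$ depending only on $k$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a linearization in the manner of \cite{wi-ze}. In the free group on $y,z,x_1,\dots ,x_k$, take the word $[y,{}_k(zx_1\cdots x_k)]$ and apply the operations $w\mapsto w\cdot(w|_{x_j=1})^{-1}$ for $j=1,\dots ,k$ in turn. The resulting word $v$ becomes trivial when any of $y,x_1,\dots ,x_k$ is replaced by $1$, and it is congruent to $v_0=\prod_{\sigma\in S_k}[y,x_{\sigma(1)},\dots ,x_{\sigma(k)}]$ modulo $\g_{k+2}$. Hence, modulo any term of the lower central series, $v_0^{-1}v$ is a product of powers of basic commutators of weight at least $k+2$, each involving all of $y,x_1,\dots ,x_k$.

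Substitute $y=g_i$, $z=b_i$ and $x_j\in P_{d_j}$ with $d_j\geq m$. Then $v$ becomes trivial, and these basic commutators fall into $M_{d+1}$, where $d=\sum d_j$. Thus $v_0\in M_{d+1}$. It follows that the $\bar g_i$ are annihilated by all symmetrized products $\sum_\sigma u_{\sigma(1)}\cdots u_{\sigma(k)}$ of elements of the ideal $I=\bigoplus_{j\geq m}L_j$. The span of these operators is closed under commutation with $L$, so the vectors annihilated by all of them form a submodule. Therefore they annihilate $W$.

Let $L$ act on $\F_pe\oplus W$ with $eL=0$, and let $w\in W$ act by sending $e$ to $w$ and $W$ to $0$. These operators span a finitely generated Lie algebra $\mathcal L=W+\bar L$, where $\bar L$ is the image of $L$. All of them map into $W$, and $\g_m(\mathcal L)\subseteq W+\bar I$. So a symmetrized product of $k+1$ or more elements of $\g_m(\mathcal L)$ is zero. Expanding commutators, we obtain
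\begin{equation}\label{e-pi}
\sum_{\sigma\in S_{2k+1}}[y,u_{\sigma(1)},\dots ,u_{\sigma(2k+1)}]=0\qquad\text{for }y\in\mathcal L,\ u_j\in\g_m(\mathcal L),
\end{equation}
since every term has a symmetrized product of at least $k+1$ factors on one side of $y$. Taking for the $u_j$ commutators of weight $m$ in disjoint sets of variables, we see that $\mathcal L$ satisfies a polynomial identity.

In case (a), any commutator in the $\bar g_i$ and a basis of $L_1$ lies in $W$ or is the image of a homogeneous element of $L$. It is a nilpotent operator, and hence is ad-nilpotent. So $\mathcal L$ is nilpotent by Theorem~\ref{t-z}(a). In case (b), for $p>2k+1$ the algebra $\mathcal L$ is $(2k+1)$-Engel by \eqref{e-pi}, and Theorem~\ref{t-z}(b) applies. If $\mathcal L$ has class at most $c$, then $W_c=0$.
\end{proof}

The plan of the next proof, first bounding the number of generators of a normal closure and then passing to its own Lie algebra, comes from \cite{aks}. There the quotient by the normal closure is known to be nilpotent, whereas here it is arbitrary.

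\begin{proposition}\label{p-nilp}
If $g\in P$ has a small right Engel sink, then $M=\langle g^P\rangle$ is finitely generated and nilpotent.
\end{proposition}

\begin{proof}
\emph{Step 1: $M$ is finitely generated.} We may factor out $\Phi(M)$, and must then show that the $\F_pP$-module $M$ is finite. Let $u\in L_j$, regarded as a coset $X$ of an open subgroup of $P_j$. By Lemma~\ref{l-const} there are $y\in X$, $k$ and an open normal subgroup $N$ such that $g(x-1)^k=s$ for $x\in y(P_j\cap N)$, where $s$ is fixed by $P_j\cap N$. The $P_j$-submodule generated by $s$ is finite, so $P_j$ acts on it nilpotently. After increasing $k$ we have
\begin{equation}\label{e-1}
g(x-1)^k=0\qquad\text{for all }x\in y(P_j\cap N).
\end{equation}
For $j=1$ this is the hypothesis of Lemma~\ref{l-lie}.

For any $j$, the coset in \eqref{e-1} contains all $N$-conjugates of $y$. Hence $(y-1)^k$ annihilates the $N$-submodule $B$ generated by $g$. Choose a power $q\geq k$ of $p$ with $y^q\in N$, and let $T$ be a transversal of $N$ in $P$. Then $M=\sum_{t\in T}B^t$. The operator $(y^t-1)^q=(y^q)^t-1$ annihilates $B^t$, and it leaves every summand invariant because $(y^q)^t\in N$. Therefore $\prod_{t\in T}(y^t-1)^q$ annihilates $M$. Each $y^t-1$ induces the operator $u$ on $W$, so $u^{q|T|}=0$ on $W$. By Lemma~\ref{l-lie}(a) we have $M_c=0$ for some $c$, and $M$ is finite.

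Returning to the original group, we conclude that $M$ is generated by finitely many conjugates $g_1,\dots ,g_r$ of $g$. They all have small right sinks.

\emph{Step 2: if $Q$ is normal in $M$ and $M/Q$ is nilpotent, then $C_M(Q)\leq Z_c(M)$ for some~$c$.} Put $Y=Z(Q)$. Since $[C_M(Q),M,\dots ,M]\leq Y$ for a long enough commutator, it suffices to show that $M$ acts nilpotently on $Y$. For $v\in Y$ we have $[g_i,{}_k(g_iv)]=-v(g_i-1)^k$. By Lemma~\ref{l-const} with $X=g_iY$, some power of $g_i-1$ annihilates an open subgroup of $Y$. As $M$ is a pro-$p$ group, a higher power annihilates $Y$.

Let $\Gamma$ be the abstract group of automorphisms of $Y$ generated by the $g_i$, and $\Lambda$ the ring of endomorphisms generated by $\Gamma$. The group $\Gamma$ is nilpotent and acts on the additive group of $\Lambda$ by right multiplication. The soluble group $\Lambda\rtimes\Gamma$ is generated by the left Engel elements $1\in\Lambda$ and $g_1,\dots ,g_r$, so it is nilpotent by Theorem~\ref{t-bg}(b). Thus $\Gamma$ acts nilpotently on $Y$, and by continuity so does $M$.

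\emph{Step 3: $M$ is nilpotent.} Form $L$ and $W$ with $M$ in the role of $P$. Then $W$ is the adjoint module of $L$. Let $u\in L_j$, regarded as a coset $X$ in $\g_j(M)$. For each $i$, Lemma~\ref{l-const} gives $y\in X$ and an open normal subgroup $N$ of $M$ such that $[g_i,{}_kx]=s$ for $x\in yQ$, where $Q=\g_j(M)\cap N$ and $s\in C_M(Q)$. As $M/Q$ is nilpotent, Step~2 shows that $[g_i,{}_kx]=1$ on $yQ$ after increasing $k$.

For $j=1$ this is the hypothesis of Lemma~\ref{l-lie}. For any $j$ it gives $[\bar g_i,{}_qu]=0$ for all $i$, where $q$ is a large power of $p$. Since $(\operatorname{ad}u)^q$ is a derivation and the $\bar g_i$ generate $L$, we have $(\operatorname{ad}u)^q=0$. Now Lemma~\ref{l-lie}(a) completes the proof.
\end{proof}

\begin{proposition}\label{p-hyp}
Suppose that $g\in P$ has a small right Engel sink, and let $N$ be an open normal subgroup of $P$. Then $[g,{}_cN]=1$ for some $c$ in each of the following cases:
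\begin{itemize}
\item[\rm (a)] there are $k$ and $b\in P$ such that $[g,{}_kx]=1$ for all $x\in bN$;
\item[\rm (b)] $g$ is a right Engel element and $N=P$.
\end{itemize}
\end{proposition}

\begin{proof}
By Proposition~\ref{p-nilp}, the group $M=\langle g^P\rangle$ is nilpotent and $B=M/M'$ is a finitely generated $\Z_p$-module. It suffices to show that every element of $N$ is unipotent on $V=B\otimes_{\Z_p}\Q_p$. Indeed, $N$ then acts nilpotently on $V$ by Kolchin's theorem, and also on $B$, whose torsion subgroup is a finite $p$-group. The lower central factors of $M$ are quotients of tensor powers of $B$, so $N$ acts nilpotently on $M$.

The space $V$ is spanned by conjugates of $g$, which settles case (b). In case (a), let $C$ be the centralizer of $B/p^2B$ in $P$, and let $x\in C$. For any conjugate $v$ of $g$, Lemma~\ref{l-const} with $X=\langle x\rangle$ gives positive integers $l,\lambda,\mu$ such that $v(x^\lambda-1)^l(x^\mu-1)=0$ in $V$. So the eigenvalues of $x$ are roots of unity. They are congruent to $1$ modulo $p^2$, and hence equal to $1$. Thus the open normal subgroup $C$ is unipotent on $V$.

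Put $D=\langle b\rangle N$, and let $V^*$ be the span of the $D$-conjugates of $g$. The coset $bN$ is invariant under conjugation by $D$, so its elements are unipotent on $V^*$. By Kolchin's theorem $C\cap D$ acts trivially on each composition factor of the $D$-module $V^*$. On such a factor the elements of $bN$ are unipotent of finite order, and therefore trivial. Hence $N$ is unipotent on $V^*$, on its $P$-conjugates, and on their sum $V$.
\end{proof}

\section{Right Engel sinks}\label{s-r}

In the next two lemmas, $g$ is an element of a profinite group $G$ with a small right Engel sink.

\begin{lemma}\label{l-fit}
There is an open normal subgroup $N$ such that $g\in F(N\langle g\rangle)$.
\end{lemma}

\begin{proof}
Let $D_0$ be the abstract normal subgroup of elements with open centralizer, and let $D$ be its closure. Put $a=g^{-1}$ and $\rho_k(r)=[g,{}_ka^r]$. By Lemma~\ref{l-baire}, some $\rho_k$ is constant on a coset $r_0(D\cap N)$, where $r_0\in D$ and $N$ is an open normal subgroup. We may take $r_0\in D_0$, and then shrink $N$ so that it centralizes the normal closure $Y$ of $r_0$.

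For $r\in N$ we have $a^{r_0r}=a[a,r_0][a,r]$, where $[a,r_0]\in Y$ and $[a,r]\in N$. Since $Y$ and $N$ are commuting normal subgroups, induction on $k$ gives $\rho_k(r_0r)=\rho_k(r_0)\rho_k(r)$. Hence $\rho_k$ is trivial on $D\cap N$, and by \eqref{e-hei}
\begin{equation}\label{e-d}
[r,{}_{k+1}a]=1\qquad\text{for all }r\in D\cap N.
\end{equation}

Let $O\leq N$ be an open normal subgroup of $G$. By Lemma~\ref{l-const}, every coset of $O$ contains an element $x$ such that $[g,{}_lx]\in D_0$ for some $l$. Thus $g$ is right Engel in $G/DO$, and $a$ is left Engel there by \eqref{e-hei}. So for any $x\in N\langle g\rangle$ some commutator $[x,{}_la]$ lies in $DO\cap N=(D\cap N)O$. By \eqref{e-d}, the image of $a$ is a left Engel element of $N\langle g\rangle/O$. The lemma follows from Theorem~\ref{t-bg}(a).
\end{proof}

For a pronilpotent group $M$ and $g\in M$, we now write $M_{(p)}$ for the Sylow $p$-subgroup and $g_{(p)}$ for the component of $g$ in it.

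\begin{lemma}\label{l-hyp}
After replacing $G$ by an open subgroup containing $g$, we can assume that $M=\langle g^G\rangle$ is pronilpotent and $G/C_G(M_{(p)})$ is a pro-$p$ group for every prime $p$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-fit} we can assume that $M$ is pronilpotent. Let $v$ be the image of $g_{(p)}$ in $B=M_{(p)}/M_{(p)}'$, and let $X_p$ be the closed set of all $p'$-elements of $G$. We claim that if $k,b,N$ satisfy the conclusion of Lemma~\ref{l-const} for $X=X_p$, then all $p'$-elements of $N$ centralize $M_{(p)}$.

Put $U=X_p\cap bN$ and $Q=\langle xy^{-1}\mid x,y\in U\rangle\leq N$. Then $v(x-1)^k$ has the same value for all $x\in U$, and this value is fixed by $Q$. Both $U$ and $Q$ are invariant under conjugation by $\langle b\rangle N$. For $t\in N$ we have $b^tb^{-1}\in Q$, so $b$ centralizes $N/Q$. If $t\in N$ is a $p'$-element, then $tbQ$ is a $p'$-element too. Hence the $p'$-part $y$ of $tb$ lies in $tbQ$, and therefore in $U$. Since $yb^{-1}\in Q$, we get $t\in Q$. Thus $Q$ contains all $p'$-elements of $N$.

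For $t\in Q$ and $x\in U$ we have $v^t(x-1)^k=\big(v(x^{t^{-1}}-1)^k\big)^t=v(x-1)^k$. So $v(t-1)$ is annihilated by $(x-1)^k$, and hence is fixed by the $p'$-element $x$. It is then fixed by $Q$, which gives $v(t-1)^2=0$. Consequently all $p'$-elements of $N$ fix $v$. They form a normal subset of $G$, so they centralize $B$, and therefore $M_{(p)}$. This proves the claim.

Apply Lemma~\ref{l-const} with $X=G$ to obtain a coset $bN_0$. Let $\pi$ be the set of prime divisors of $|G:N_0|$. Replacing $b$ by its $\pi$-part, we can apply the claim to $bN_0$ for all $p\notin\pi$ at once. For each of the finitely many $p\in\pi$, apply Lemma~\ref{l-const} with $X=X_p$ to obtain $N_p$. Let $N$ be the intersection of $N_0$ and these $N_p$. For every $p$, both $N$ and $\langle g\rangle$ induce pro-$p$ groups on $M_{(p)}$. Hence $N\langle g\rangle$ is the required subgroup.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-r}]
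We prove (a) and (b) together. In case (a) we may pass to an open subgroup containing $g$, and so assume the conclusion of Lemma~\ref{l-hyp}. Take $k,b,s,N$ from Lemma~\ref{l-const} with $X=G$. Since $N$ centralizes $\langle s^G\rangle$, we may factor out this subgroup at the cost of increasing $c$ by $1$. Then
\begin{equation}\label{e-cos}
[g,{}_kx]=1\qquad\text{for all }x\in bN.
\end{equation}
In case (b), the conclusion of Lemma~\ref{l-hyp} holds for $G$ itself by Theorem~\ref{t-bg}(a), and \eqref{e-cos} holds for some $k,b,N$ by the Baire Category Theorem.

Let $H=\langle h_1,\dots ,h_d\rangle$, where $H\leq N$ in case (a). Fix a prime $p$ and a Sylow $p$-subgroup $S$ of $G$, and put $C=C_G(M_{(p)})$. Then $M_{(p)}\leq S$, $G=SC$ and $N\leq(S\cap N)C$. Choose $b',h_i'\in S$ congruent to $b,h_i$ modulo $C$, with $h_i'\in N$ in case (a). Put $P=\langle g_{(p)},b',h_1',\dots ,h_d'\rangle$.

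We have $[g_{(p)},{}_lx]=[g,{}_lx]_{(p)}$, and this element depends only on $xC$. So $g_{(p)}$ has a small right sink in $P$, is right Engel in case (b), and satisfies $[g_{(p)},{}_kx]=1$ for $x\in b'(P\cap N)$. By Proposition~\ref{p-hyp}, we have $[g_{(p)},{}_{c_p}H]=1$ for some $c_p$. If $p$ does not divide $|G:N|$, then $P\leq N$ and $b'(P\cap N)=P$. By Lemma~\ref{l-lie}(b), for all but finitely many $p$ we can therefore take $c_p$ depending only on $k$. Hence $[g,{}_cH]=1$ for $c=\max_pc_p$.

(c) Suppose the contrary. For every open normal subgroup $N$, choose $g_N\in K$ and a finitely generated $H_N\leq N$ such that $[g_N,{}_cH_N]\ne1$ for all $c$. Each of these inequalities persists in some finite quotient. In countably many steps we construct a countable family $\mathcal N$ of open normal subgroups, closed under finite intersections, such that for every $N\in\mathcal N$ and every $c$ the inequality persists modulo some member of $\mathcal N$. The images of the members of $\mathcal N$ form a base at $1$ in $G/\bigcap\mathcal N$, so this quotient is again a counterexample. Thus we may assume that $G$ has a base $N_1\geq N_2\geq\cdots$ of open normal subgroups.

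By (a), $K$ is the union of the ascending chain of abstract subgroups $K_i=K\cap\mathcal Z(N_i)$. The complement $K\setminus K_i$ is the union over $d$ of the projections of the Borel sets
$$
\{(g,h_1,\dots ,h_d)\in K\times N_i^d\mid [g,{}_c\langle h_1,\dots ,h_d\rangle]\ne1\text{ for all }c\}.
$$
So it is analytic, and $K_i$ has the Baire property \cite[21.6]{kec}. Some $K_i$ is non-meagre in $K$, and is then open by Pettis's theorem \cite[9.9]{kec}. It has finite index, so $K=K_j$ for some $j$, a contradiction.
\end{proof}

\section{Left Engel sinks}\label{s-l}

Fix an element $a$ and put $\tau(x)=[x,a]$. A point $x$ is \emph{periodic} if $\tau^m(x)=x$ for some $m\geq1$. In a finite group the periodic points form the image of any sufficiently high iterate of $\tau$, and $\tau$ permutes them.

\begin{lemma}\label{l-per}
Let $N$ be a normal subgroup of a finite group $G$, and let $a\in G$. If some coset of $N$ contains exactly one periodic point, then $a\in F(N\langle a\rangle)$.
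\end{lemma}

\begin{proof}
Let $s_0$ be this point and $s_i=\tau^i(s_0)$. Since $\tau$ permutes the periodic points and maps cosets of $N$ into cosets, $s_i$ is the only periodic point in $s_iN$. The subgroup $B$ generated by the $s_i$ is $a$-invariant, because $s_i^a=s_is_{i+1}$. Put $Y=C_N(B)$. We claim that
\begin{equation}\label{e-y}
\text{if }v\in N\text{ and }[v,a]\in Y,\text{ then }v\in Y.
\end{equation}
Indeed, $a^v=a[v,a]^{-1}$ then acts on $B$ in the same way as $a$. Hence $[s_i^{v^{-1}},a]=[s_i,a^v]^{v^{-1}}=s_{i+1}^{v^{-1}}$ for all $i$. So $s_i^{v^{-1}}$ is a periodic point in $s_iN$, and must equal $s_i$.

For any $v_0\in N$ we have $\tau^i(v_0s_0)=v_is_i$, where $v_{i+1}=[v_i,a]^{s_i}\in N$. For large $i$ this point is periodic, so $v_i=1$. By \eqref{e-y}, $v_{i+1}\in Y$ implies $v_i\in Y$, whence $v_0\in Y$. Thus $Y=N$, and so $v_i=[v_0,{}_ia]$. This shows that $a$ is a left Engel element of $N\langle a\rangle$, and Theorem~\ref{t-bg}(a) applies.
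\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-l}]
(a) Let $E\subseteq G$ be the inverse limit of the sets of periodic points in the finite quotients of $G$. The maps of this inverse system are surjective, so $E$ maps onto each of these sets. Moreover, $\tau$ maps $E$ injectively into itself. By Lemma~\ref{l-baire}, some $\tau^k$ is constant on a non-empty open subset of $E$, which must be a single point. So $E\cap sN=\{s\}$ for some $s$ and some open normal subgroup $N$. Now apply Lemma~\ref{l-per} to $G/O$ for every open normal subgroup $O\leq N$.

(b) In a counterexample, every open normal subgroup contains an element of $K\setminus F(G)$, and this element lies outside the Fitting subgroup of some finite quotient. As in the proof of Theorem~\ref{t-r}(c), we may therefore assume that $G$ has a countable base of open normal subgroups $N_i$. The sets $\{a\in K\mid a\in F(N_i\langle a\rangle)\}$ are closed, since membership is decided in finite quotients, and they cover $K$ by (a). By the Baire Category Theorem one of them contains a coset $a_0(K\cap N)$, where $N\leq N_i$ is open and normal. For $u\in K\cap N$, both $a_0$ and $a_0u$ lie in $F(N\langle a_0\rangle)$. Hence $u\in F(N)\leq F(G)$.
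\end{proof}

\section{Automorphisms}\label{s-a}

\begin{proof}[Proof of Corollary~\ref{c-a}]
(a) By Theorem~\ref{t-r}(c) we have $C_G(A)\subseteq\mathcal Z(N)$ for some open normal subgroup $N$, which we may take to be $A$-invariant. For $H$ as in the statement, $C_H(A)$ is the union of the ascending chain of closed subgroups $C_H(A)\cap Z_c(H)$. By the Baire Category Theorem one of them has finite index, so $C_H(A)\leq Z_c(H)$ for some $c$.

(b) By Theorem~\ref{t-l}(b) we can choose $N$ with $C_N(A)\leq F(G)\cap N=F(N)$. The last statement follows from the theorems of Thompson and Higman.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}{\rm (a)}]
Take $N$ from Corollary~\ref{c-a}(a) for $A=\langle\f\rangle$. By Theorem~\ref{t-l}(b), we can shrink $N$ so that $C_N(\psi)\leq F(N)$ whenever $1<\langle\psi\rangle<\langle\f\rangle$. Every finite subset of $N$ lies in a finitely generated $\f$-invariant subgroup $H\leq N$, and we must show that $H$ is nilpotent. Factoring out some $Z_c(H)$, we may assume that $C_H(\f)=1$. If $n=1$ we are done, and if $n$ is prime the theorems of Thompson and Higman finish the proof.

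In general, for every $1\ne\psi\in\langle\f\rangle$ the subgroup $C_H(\psi)$ lies in $F(H)$ and consists of elements with small left sinks. We adapt the treatment of the fixed-point-free case in \cite{shu} and \cite[Lemmas~2.9 and~4.1]{ma-sh}.

First, $H$ is pronilpotent. To see this, assume that $H$ is finite and $F=F(H)\ne H$. Every $\psi\ne1$ is fixed-point-free on $H/F$, so $H/F$ is nilpotent by Thompson's theorem. Let $Q/F$ be a non-trivial Sylow subgroup of $H/F$. As $Q$ is not nilpotent, it acts non-trivially on a chief factor $V$ of $H\langle\f\rangle$ inside $F$. Then $C_V(Q)=1$, so $V$ has order coprime to $|Q/F|$. The Frobenius group $(Q/F)\langle\f\rangle$ acts on $V$, and hence $V$ is a free $\langle\f\rangle$-module \cite[Theorem~15.16]{isa}. This contradicts $C_V(\f)=1$.

Now let $L=\bigoplus_jL_j$, where $L_j=\g_j(H)/\g_{j+1}(H)$. This is a Lie algebra over $R=\prod_{p\nmid n}\Z_p$ with $C_L(\f)=0$, and each $L_j$ is a finitely generated $R$-module. We claim that for $\psi\ne1$ every homogeneous element of $C_L(\psi)$ is ad-nilpotent. Such an element is the image $\bar a\in L_j$ of some $a\in C_H(\psi)\cap\g_j(H)$. By Lemma~\ref{l-baire} there are $b,k$ such that $[bx,{}_ka]=[b,{}_ka]$ for all $x$ in an open subgroup, which contains some $\g_m(H)$. For $x\in\g_i(H)$, induction on $k$ gives
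$$
[bx,{}_ka]\equiv[b,{}_ka][x,{}_ka]\pmod{\g_{i+kj+1}(H)}.
$$
Hence $[L_i,{}_k\bar a]=0$ for $i\geq m$, and the claim follows.

Let $\mathfrak m$ be a maximal ideal of $R$, let $\Bbbk$ be an algebraic closure of $R/\mathfrak m$, and put $\tilde L=L\otimes_R\Bbbk$. Since $n$ is invertible in $R$, we have $C_{\tilde L}(\psi)=C_L(\psi)\otimes_R\Bbbk$ for all $\psi$. In particular $C_{\tilde L}(\f)=0$, so $\tilde L$ is soluble by Kreknin's theorem \cite{kre}, and thus satisfies a polynomial identity. It is generated by finitely many eigenvectors of $\f$ of degree $1$. Let $u$ be a commutator in them; it is a homogeneous eigenvector.

If the eigenvalue of $u$ has order $n$, then $(\operatorname{ad}u)^n=0$, because repeated commutation with $u$ takes any eigenvector into $C_{\tilde L}(\f)$ in fewer than $n$ steps. Otherwise $u$ is a linear combination of finitely many homogeneous elements of $C_L(\psi)$ for some $\psi\ne1$. All commutators in these elements are ad-nilpotent in $\tilde L$, so they generate a nilpotent subalgebra by Theorem~\ref{t-z}(a). A nilpotent subalgebra with such a finite generating set consists of elements that are ad-nilpotent in the whole algebra \cite[Lemma~5]{ks99}. So $u$ is ad-nilpotent in both cases, and $\tilde L$ is nilpotent by Theorem~\ref{t-z}(a).

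Thus $L_c=\mathfrak mL_c$ for some $c$ depending on $\mathfrak m$. By Nakayama's lemma the annihilator of $L_c$ in $R$ is not contained in $\mathfrak m$. The annihilators of $L_1,L_2,\dots$ form an ascending chain whose union lies in no maximal ideal. Hence some $L_c$ is zero, and $H$ is nilpotent.
\end{proof}

For part (b) we show that Kreknin's induction \cite{kre} can be carried out in the group itself when the eigenvalues lie in $\Z_p$.

\begin{proposition}\label{p-kr}
Let $P$ be a finite $p$-group with an automorphism $\f$ such that $\f^n=1$ and $C_P(\f)=1$. If $n$ divides $p-1$, then $P$ has derived length at most $2^{n-1}-1$.
\end{proposition}

\begin{proof}
Let $\omega\in\Z_p$ be a primitive $n$th root of unity. Say that $x$ has \emph{weight} $j\in\{0,\dots ,n-1\}$ if $x^\f=x^{\omega^j}$. Every abelian $\f$-invariant section is the direct product of its weight components. An element of weight $j$ in a $\f$-invariant section $Z/K$ lifts to an element of weight $j$ in $Z$. Indeed, by induction we may assume that $K$ is central in $Z$, and then the preimage of the cyclic subgroup generated by this element is abelian and $\f$-invariant.

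Let $H_s(P)$ be the subgroup generated by all elements of weights greater than $s$. Then $H_0(P)=P$ and $H_{n-1}(P)=1$. We prove by induction on $s$ that $P^{(2^s-1)}\leq H_s(P)$ for all such groups $P$. Let $s\geq1$, $Z=H_{s-1}(P)$ and $H=H_s(Z)$, and write $\g_i=\g_i(Z)$.

For $i\geq2$, the component of weight $s$ in $\g_i/\g_{i+1}$ is generated by the images of commutators $[y,z]$, where $z\in Z$ has weight $j\geq s$ and $y\in\g_{i-1}$ has weight congruent to $s-j$ modulo $n$. If $j=s$, then $y=1$. If $j>s$, then $y$ has weight $n+s-j>s$, so $y,z\in H$. Hence $H\cap\g_i$ covers this component, and the abelian section $H\g_i/H\g_{i+1}$ has no non-trivial elements of weight $s$. An element of weight $s$ in $Z'$ therefore lies in $H\g_2,H\g_3,\dots$ in turn, and so lies in $H$.

By the induction hypothesis, $Q=P^{(2^{s-1})}$ is contained in $Z'$. We have just shown that its elements of weight $s$ lie in $H_s(P)$, so $H_{s-1}(Q)\leq H_s(P)$. Applying the induction hypothesis to $Q$, we obtain $P^{(2^s-1)}=Q^{(2^{s-1}-1)}\leq H_s(P)$.
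\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-main}{\rm (b)}]
We may assume that $n>1$. By Corollary~\ref{c-a}(a), it suffices to prove that a $\f$-invariant section $H$ with $C_H(\f)=1$ is soluble. Its finite quotients have odd order, and so are soluble by the Feit--Thompson theorem. Thompson \cite{tho64} proved that a finite soluble group with a coprime fixed-point-free automorphism of order dividing $n$ has Fitting height bounded in terms of $n$. By Proposition~\ref{p-kr}, the quotients of $H$ by open normal $\f$-invariant subgroups therefore have bounded derived length.
\end{proof}

\section{Examples}\label{s-e}

\begin{example}\label{ex-1}
Let $p$ be odd, $\zeta$ a primitive $p$th root of unity, and $G=\Z_p[\zeta]\rtimes\langle b\rangle$, where $b$ has order $p$ and acts as multiplication by $\zeta$. Let $\f$ invert $b$ and act on $\Z_p[\zeta]$ as the ring automorphism $\zeta\mapsto\zeta^{-1}$. The fixed points of $\f$ lie in $\Z_p[\zeta]$. A non-zero fixed point $v$ has the countable right sink $\{v(\zeta^i-1)^k\mid i,k\geq1\}$, but has no finite right sink. Thus Theorem~\ref{t-main} applies to $G$ and Theorem~\ref{t-ks} does not. The pro-$p$ group $G$ is not locally nilpotent, in contrast to \cite[Corollary~3.2]{ks} for finite sinks.
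\end{example}

\begin{example}
Let $F$ be a free pro-$3$ group of rank $2$, and let $\f$ interchange the factors of $G=F\times F$. All sinks have cardinality at most $|G|=2^{\aleph_0}$, and $G$ has no open locally soluble subgroup. So the bound on the cardinality is sharp.
\end{example}

\begin{example}
Let $p$ be odd, and let $\Gamma$ be the free pro-$p$ product of groups $\langle a\rangle$ and $\langle b\rangle$ of order $p$. The kernel $G$ of the retraction $\Gamma\to\langle a\rangle$ sending $b$ to $a$ is a free pro-$p$ group of rank $p-1$, and $C_\Gamma(a)=\langle a\rangle$; see \cite[\S\,9.1]{rib-zal}. Hence $a$ induces a fixed-point-free automorphism of order $p$ on $G$, which has no open locally soluble subgroup. So coprimality cannot be dropped.
\end{example}

\begin{example}
Let $n$ be composite, let $r$ be a prime divisor of $n$, and let $p\ne q$ be primes congruent to $1$ modulo $n$. Let a cyclic group $\langle\f\rangle$ of order $n$ act on a group $Q$ of order $q$ with kernel $\langle\f^r\rangle$. The element $\f^r$ is central in $Q\langle\f\rangle$. Let $V$ be one of its eigenspaces, for an eigenvalue different from $1$, in the regular $\F_p[Q\langle\f\rangle]$-module. Then $VQ$ is not nilpotent and $\f$ is fixed-point-free on it. An infinite Cartesian power of $VQ$ has no open pronilpotent subgroup. So the condition on left sinks in Theorem~\ref{t-main}(a) cannot be omitted, and ``soluble'' in part (b) cannot be replaced by ``nilpotent''.
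\end{example}

\begin{thebibliography}{99}

\bibitem{aks} C. Acciarri, E. I. Khukhro, and P. Shumyatsky, Profinite groups with an automorphism whose fixed points are right Engel, \emph{Proc. Amer. Math. Soc.} \textbf{147} (2019), 3691--3703.

\bibitem{bu-mo} D. Burde and W. A. Moens, Finite groups with a fixed-point-free automorphism satisfying an irreducible identity, arXiv:2611.25886.

\bibitem{dks} E. Detomi, B. Klopsch, and P. Shumyatsky, Strong conciseness in profinite groups, \emph{J. London Math. Soc.} (2) \textbf{102} (2020), 977--993.

\bibitem{hig} G. Higman, Groups and rings having automorphisms without non-trivial fixed elements, \emph{J. London Math. Soc.} \textbf{32} (1957), 321--334.

\bibitem{isa} I. M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{kec} A. S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{ks99} E. I. Khukhro and P. Shumyatsky, Bounding the exponent of a finite group with automorphisms, \emph{J. Algebra} \textbf{212} (1999), 363--374.

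\bibitem{ks-l} E. I. Khukhro and P. Shumyatsky, Compact groups with countable Engel sinks, arXiv:1908.11637.

\bibitem{ks-r} E. I. Khukhro and P. Shumyatsky, Compact groups in which all elements have countable right Engel sinks, arXiv:2004.11680.

\bibitem{ks-q} E. I. Khukhro and P. Shumyatsky, On profinite groups with automorphisms whose fixed points have countable Engel sinks, arXiv:2006.05959.

\bibitem{ks} E. I. Khukhro and P. Shumyatsky, Profinite groups with an automorphism of prime order whose fixed points have finite Engel sinks, arXiv:2101.03404.

\bibitem{kre} V. A. Kreknin, The solubility of Lie algebras with regular automorphisms of finite period, \emph{Dokl. Akad. Nauk SSSR} \textbf{150} (1963), 467--469.

\bibitem{ma-sh} V. Machado and P. Shumyatsky, Profinite groups admitting automorphisms whose fixed points are Engel, arXiv:2612.00747.

\bibitem{myc} J. Mycielski, Independent sets in topological algebras, \emph{Fund. Math.} \textbf{55} (1964), 139--147.

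\bibitem{nre} Normal right Engel subgroups of compact Hausdorff groups, \emph{J. Algebra} \textbf{418} (2014), 142--153.

\bibitem{rib-zal} L. Ribes and P. Zalesskii, \emph{Profinite groups}, 2nd ed., Springer, 2010.

\bibitem{rob} D. J. S. Robinson, \emph{A course in the theory of groups}, 2nd ed., Springer, 1996.

\bibitem{shu} P. Shumyatsky, On pro-$p$ groups admitting a fixed-point-free automorphism, \emph{J. Algebra} \textbf{228} (2000), 357--366.

\bibitem{tho} J. Thompson, Finite groups with fixed-point-free automorphisms of prime order, \emph{Proc. Nat. Acad. Sci. U.S.A.} \textbf{45} (1959), 578--581.

\bibitem{tho64} J. Thompson, Automorphisms of solvable groups, \emph{J. Algebra} \textbf{1} (1964), 259--267.

\bibitem{wi-ze} J. S. Wilson and E. I. Zelmanov, Identities for Lie algebras of pro-$p$ groups, \emph{J. Pure Appl. Algebra} \textbf{81} (1992), 103--109.

\bibitem{ze88} E. I. Zelmanov, Engel Lie algebras, \emph{Siberian Math. J.} \textbf{29} (1988), 777--781.

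\bibitem{ze17} E. Zelmanov, Lie algebras and torsion groups with identity, \emph{J. Comb. Algebra} \textbf{1} (2017), 289--340.

\end{thebibliography}
\end{document}
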